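\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Fast Agreement on Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much must two Bayesians say before they agree on what to do? They share a prior and a utility function over $k$ actions, but observe different and arbitrarily correlated signals. They \emph{$\eps$-agree} if each finds the other's best action within $\eps$ of optimal. The best known guarantee is of order $1/\eps$ messages, obtained by taking turns announcing best actions. We show that $O(\log^2(1/\eps))$ bits suffice, for every prior, any fixed number of actions and any fixed failure probability. The number of messages does not depend on $\eps$. In the protocol, one agent first reports how the other could persuade her of each action. The other then mixes a small amount of this persuasion into a recommendation that he usually believes. Thus the question whether agreement requires polynomially many bits, raised by Aaronson for numerical estimates, has a negative answer for decisions among a fixed number of actions.
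\end{abstract}

\section{Introduction}

Bayesians with a common prior cannot agree to disagree, but they may need a long conversation to reach agreement. \citet{aaronson} showed that order $1/\eps^2$ bits bring their estimates of a bounded quantity within $\eps$, however complex their information. He could prove a lower bound only of order $\log(1/\eps)$, and asked whether some prior forces \emph{every} protocol to use order $1/\eps$ or $1/\eps^2$ bits.

Often the object of agreement is a choice from a short menu, as when two physicians select one of three treatments. For such problems, \citet{collina} show that order $1/\eps$ announcements of best actions suffice. To our knowledge, no protocol with a better dependence on $\eps$ has appeared. Is polynomial communication necessary for agreeing on a decision?

A benchmark (Proposition~\ref{prop:slow}) is that announcing best actions can indeed take order $1/\eps$ messages. Each announcement may rule out only a few states and leave the typical disagreement intact. Any improvement therefore needs a different kind of conversation.

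\paragraph{How fast can agreement be?} Theorem~\ref{thm:main} gives an exponential improvement in $\eps$. For each number of actions $k$ and failure probability $\delta$, there is a constant $C(k,\delta)$ such that $C(k,\delta)\log^2(1/\eps)$ bits and $C(k,\delta)$ messages suffice. There is no restriction on the prior or on the bounded utility function. All messages are public and noiseless, and the agents use only private coins. The constant is very large, so the result concerns the dependence on $\eps$.

\paragraph{How does the conversation end?} The difficulty is that the last message changes the listener's beliefs. Suppose Bob announces that he favors action $j$. Those of Alice's types who hear this favor $j$ on average, but many may not. If she objects, Bob's beliefs change in turn.

We let a few of Bob's types make the same announcement whether or not they favor $j$. These \emph{decoys} are selected so that their presence moves Alice toward $j$. We need not know how far she must be moved, because overshooting does no harm. The decoys must, however, be persuasive enough to work while remaining rare.

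Two arguments ensure this. First, a cutting-plane procedure lets Alice identify decoys that are, up to a constant factor, as persuasive as any case for $j$ that a short conversation could produce. Second, an energy-increment argument finds an event of constant probability on which Bob favors some action and Alice's objections to it are small on that scale.

\subsection{Related Literature}
The paper relates to work on (i) the speed of agreement; (ii) agreement and the quality of decisions; and (iii) several methods used in the proof.

\medskip\noindent\textbf{The speed of agreement.}
\citet{aumann} proved the agreement theorem, and \citet{gp} showed that exchanging posteriors leads to consensus. \citet{cave} and \citet{bacharach} studied the corresponding question for decisions. \citet{aaronson} gave the first bounds independent of the size of the signal spaces. He also gave examples in which less forthright messages speed up agreement. The closest result is that of \citet{collina}: announcing best actions yields $\eps$-agreement with probability $1-\delta$ within $3/(2\eps\delta)+1$ messages. Their bound does not depend on $k$, and their analysis extends to agents who are merely calibrated. Ours requires full Bayesian updating and is exponentially smaller in $\eps$ for fixed $k$ and $\delta$.

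\medskip\noindent\textbf{Agreement and the quality of decisions.}
Agents can agree without pooling their information. \citet{fnw} and \citet{ks} give conditions that rule this out. \citet{bedaywi} use weak regularity and Grothendieck's inequality to design short protocols with high utility. We use related tools, but our objective is agreement itself.

\medskip\noindent\textbf{Methods.}
Pooling types to make a recommendation credible is a basic idea of Bayesian persuasion \citep{kg}. Alice's opening message runs the center-of-gravity method \citep{levin,newman}, which \citet{vww} use for distributed optimization. Lemma~\ref{lem:typical} is a finite version of a factorization argument in the style of \citet{nikishin} and \citet{maurey}. The energy increment adapts that of \citet{fk}, and we iterate it over several levels of precision, as in \citet{afks}.

\section{Model}

\paragraph{Signals and payoffs.} Alice observes $X\in\X$ and Bob observes $Y\in\Y$. Both sets are finite, and $(X,Y)$ is drawn from a common prior $P$. Action $j\in\{1,\dots,k\}$ has utility $U_j(X,Y)\in[0,1]$ for both agents. If payoffs also depend on an unobserved state, $U_j$ is the expected payoff given both signals. We call $(P,U)$ an \emph{environment}.

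\paragraph{Protocols.} The agents follow a commonly known protocol, which may depend on the environment. Each message depends on the sender's signal, the sender's private coins and the earlier messages. Let $\Pi$ be the final transcript. We count bits and messages in the worst case.

\paragraph{Agreement.} Action $j$ is \emph{$\eps$-optimal for Alice} if
\[
\E[U_j-U_i\mid X,\Pi]\geq-\eps\qquad\text{for all }i,
\]
and \emph{optimal} if this holds with $\eps=0$. The definitions for Bob condition on $(Y,\Pi)$.

\begin{definition}[$\eps$-agreement]
At the end of the protocol, each agent selects an action that is optimal for that agent. They \emph{$\eps$-agree} if each selection is $\eps$-optimal for the other agent.
\end{definition}

This is the condition of \citet{collina}, evaluated at the beliefs held when the conversation stops. As in \citet{aaronson}, its probability is computed under the prior.

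\section{Agreement with Polylogarithmic Communication}

\paragraph{How slow is the natural conversation?} In the \emph{best-action dialogue}, Alice and Bob alternately announce an action that is currently optimal for them.

\begin{proposition}[Best-action announcements are slow]\label{prop:slow}
For each $n\geq3$ and $\eps<1/(4n)$, there is an environment with two actions in which, with probability at least $1/2$, the agents do not $\eps$-agree at any point during the first $n-2$ messages of the best-action dialogue.
\end{proposition}

The proof, in Appendix~\ref{app:rest}, uses interlocking partitions as in \citet{gp}. Our main result shows that such delays can always be avoided.

\begin{theorem}\label{thm:main}
For every $k\geq2$ and $\delta\in(0,1)$ there is a constant $C=C(k,\delta)$ with the following property. For every environment with $k$ actions and every $\eps\in(0,1/2]$, there is a protocol with at most $C$ messages and at most
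\[
C\log^2(1/\eps)
\]
bits whose transcript determines an action $J$ such that, with probability at least $1-\delta$,
\begin{itemize}
\item[(i)] $J$ is optimal for Bob;
\item[(ii)] $J$ is $\eps$-optimal for Alice; and
\item[(iii)] every action that is optimal for Alice is $\eps$-optimal for Bob.
\end{itemize}
In particular, if Bob selects $J$ whenever it is optimal for him, the agents $\eps$-agree with probability at least $1-\delta$. Bob sends at most $C$ bits in total.
\end{theorem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
The complete proof is in Appendix~\ref{app:main}. The protocol repeats a two-message attempt that succeeds with constant probability.

\smallskip\noindent\underline{Step 1: Find the right units.}
Alice's opening message determines a scale $1/c_{ji}$ for each comparison of action $j$ with action $i$. It also determines decoys for each $j$, who raise all of her margins for $j$ by a constant multiple of these scales. Moreover, the normalized margins $g_{ji}=c_{ji}(U_j-U_i)$ satisfy $\sum_i g_{ji}\leq4$ on average over every rectangle that is not too unlikely. This is the only step whose cost depends on $\eps$.

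\smallskip\noindent\underline{Step 2: Settle each comparison or make it extreme.}
The functions $g_{ji}$ can be huge, so an energy increment for them need not stop quickly. We run it for a fixed number of steps. If it stops, the comparison is \emph{settled}: Alice's view of it is stable under short messages. If it does not stop, Alice has a message after which Bob's estimate of $g_{ji}$ is at least $5$ in absolute value.

\smallskip\noindent\underline{Step 3: Let Bob choose.}
Take an action $j$ that many of Bob's types now favor. None of its comparisons is extreme. A negative one would contradict optimality, and a large positive one would contradict Step~1. So all of them are settled, and it follows that Alice's objections to $j$ are small in the units of Step~1.

\smallskip\noindent\underline{Step 4: Add decoys.}
A small weight on the decoys for $j$ overcomes these objections. With correlated signals, a common weight could be too small for some of Alice's types and too large for others. We prevent this by keeping the rectangles in Step~2 \emph{balanced}. Balance slows the energy increment to about $1/(t\log t)$ at step $t$, which suffices because this series diverges.
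\end{proof}

\paragraph{Can several questions be settled at once?} Agreeing on questions one at a time need not work, since discussing a later question can reopen an earlier one. Theorem~\ref{thm:main} handles them jointly.

\begin{corollary}\label{cor:signs}
Fix $r$ and $\delta$. For any prior and any $f_1,\dots,f_r:\X\times\Y\to[-1,1]$, a protocol with $O(\log^2(1/\eps))$ bits produces public signs $s_1,\dots,s_r\in\{-1,1\}$ such that, with probability at least $1-\delta$,
\[
s_l\,\E[f_l\mid Y,\Pi]\geq0\quad\text{and}\quad s_l\,\E[f_l\mid X,\Pi]\geq-\eps\qquad\text{for all }l.
\]
\end{corollary}

Taking the $f_l$ to be differences of indicators, the agents can agree on how to rank any fixed number of events by probability, up to differences of $\eps$.

\section{Conclusion}

Agreement on one of a fixed number of actions requires only polylogarithmic communication, however the signals are correlated. Two remarks delimit the result.

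\medskip\noindent\textbf{1. Decisions and estimates.}
We do not resolve Aaronson's question for numerical estimates. Encoding an estimate to accuracy $\eps$ takes about $1/\eps$ actions, and our constant comes from iterating a multiply exponential function about $k^2$ times. We do not know whether $C(k,\delta)$ can be made polynomial, and we do not claim that the exponent $2$ on the logarithm is optimal.

\medskip\noindent\textbf{2. What the agreement provides.}
Both agents update correctly, and Alice accounts for the chance that Bob is a decoy. Further conversation could nevertheless reopen the question, and $J$ need not be the action they would choose after pooling their signals. The same caveats apply to the guarantees of \citet{aaronson} and \citet{collina}. We make no claim about the computation needed to find the protocol.

\appendix
\bigskip
\begin{center}\large\textbf{APPENDIX TO `FAST AGREEMENT ON DECISIONS'}\end{center}

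\section{Preliminaries}

\paragraph{Notation.} We discard signals of probability zero. A \emph{weight} is a function of one agent's signal with values in $[0,1]$. The symbols $a,\alpha,\psi$ denote functions of $X$, and $b,\beta$ denote functions of $Y$. For $A\subseteq\X$ and $B\subseteq\Y$, we write $P(B\mid x)$ for $P(Y\in B\mid X=x)$, and similarly $P(A)$ and $P(B\mid A)$. Expectations are under $P$ unless a subscript indicates another law.

\paragraph{Posteriors.} The probability of a given transcript at $(x,y)$ factors as $a(x)b(y)$ for two weights. The public posterior is then proportional to $P(x,y)a(x)b(y)$, and the agents' expectations of a function $h$ are
\begin{equation}\label{eq:beliefs}
\frac{\E[bh\mid x]}{\E[b\mid x]}\quad\text{for Alice},
\qquad
\frac{\E[ah\mid y]}{\E[a\mid y]}\quad\text{for Bob}.
\end{equation}
Conditioning on one's own coins does not change these expressions.

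\paragraph{Classical facts.} We use three results without proof.
\begin{itemize}
\item[(F1)] A half-space containing the centroid of a convex body contains at least a $1/e$ fraction of its volume \citep{grunbaum}.
\item[(F2)] A nonnegative affine function on a convex body in $\mathbb R^d$ is everywhere at most $d+1$ times its value at the centroid. This is the Minkowski--Radon inequality; see \citet{schneider}.
\item[(F3)] If a linear map $T:\mathbb R^{\X}\to L^1$ satisfies $\|T\varphi\|_1\leq\|\varphi\|_\infty$ for all $\varphi$, then there is a probability measure $\nu$ on $\X$ with $\|T\varphi\|_1\leq2\|\varphi\|_{L^2(\nu)}$ for all $\varphi$. This follows from the factorization form of Grothendieck's theorem, whose real constant is below $2$; see \citet[Section~2]{pisier}.
\end{itemize}

The first lemma says that either Alice's messages have little effect on half of Bob's types, or a single message has a noticeable effect on many of them. It requires no bound on $h$.

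\begin{lemma}\label{lem:typical}
Let $Q$ be a law on $\X\times\Y$, let $h:\X\times\Y\to\mathbb R$, and let $\gamma>0$. At least one of the following holds.
\begin{itemize}
\item[(i)] There is $B'\subseteq\Y$ with $Q(B')\geq1/2$ such that $|\E_Q[\alpha\beta\one_{B'}h]|\leq2\gamma$ for all weights $\alpha,\beta$.
\item[(ii)] There is $\alpha:\X\to[-1,1]$ such that $\E_Q[\alpha h\mid Y]\geq\gamma/300$ with $Q$-probability at least $1/20$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T\alpha(y)=\E_Q[\alpha h\mid y]$. For a distribution $\pi$ on $\{-1,1\}^{\X}$, let $v_\pi(y)=\sum_\alpha\pi(\alpha)|T\alpha(y)|$. Choose $\pi$ to maximize $\E_Q\log(\gamma+v_\pi)$, and write $v=v_\pi$. Differentiating toward the point mass at $\alpha$ gives
\begin{equation}\label{eq:foc}
\E_Q\frac{|T\alpha|}{\gamma+v}\leq\E_Q\frac{v}{\gamma+v}\leq1.
\end{equation}
By convexity, this holds for all $\alpha\in[-1,1]^{\X}$. If $Q(v\leq\gamma)\geq1/2$, then (i) holds with $B'=\{v\leq\gamma\}$.

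Suppose instead that $Q(v>\gamma)>1/2$. By \eqref{eq:foc} and (F3), there is a probability measure $\nu$ with
\[
\E_Q\frac{|T\varphi|}{\gamma+v}\leq2\|\varphi\|_{L^2(\nu)}\qquad\text{for all }\varphi\in\mathbb R^{\X}.
\]
Let $G=\sum_\alpha\sqrt{\pi(\alpha)}\,Z_\alpha\,\alpha$, where the $Z_\alpha$ are standard normals, independent of each other and of $Y$. Each $G(x)$ is standard normal, and $TG(y)$ is centered normal with variance at least $v(y)^2$. A standard normal exceeds $1$ with probability above $0.158$. Hence the event $\{v>\gamma,\ TG\geq v\}$ has probability at least $0.079$.

Let $\bar G$ be $G$ truncated to $[-150,150]$. Since $|G-\bar G|\leq G^2/600$, the expectation of $\|G-\bar G\|_{L^2(\nu)}$ is at most $\sqrt3/600$. By Markov's inequality,
\[
\Pr\bigl(|T(G-\bar G)|\geq(\gamma+v)/4\bigr)\leq8\sqrt3/600<0.024.
\]
So with probability at least $0.055$ we have $T\bar G\geq v-(\gamma+v)/4\geq\gamma/2$. Fix values of the $Z_\alpha$ for which this has probability at least $1/20$ over $Y$, and take $\alpha=\bar G/150$.
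\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Outline.} The proof has four parts.
\begin{itemize}
\item \textbf{Opening message.} Appendix~\ref{app:open} constructs the scales and the decoys.
\item \textbf{Dichotomy.} Appendix~\ref{app:dich} shows that either one comparison can be settled or all can be made extreme.
\item \textbf{Agreement event.} Appendix~\ref{app:event} uses these to find an event of constant probability on which the agents mostly agree.
\item \textbf{Repetition.} Appendix~\ref{app:repeat} assembles the protocol.
\end{itemize}

\subsection{The opening message}\label{app:open}

Fix a power of two $\Lambda\geq2$ and a number $\zeta\in(0,1/2]$.

\begin{definition}[Prepared prior]
A prior is \emph{prepared} if there are numbers $c_{ji}>0$ for $j\neq i$ and functions $\beta_j:\Y\to[0,\Lambda]$ such that the following hold, with $g_{ji}=c_{ji}(U_j-U_i)$.
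\begin{itemize}
\item[(P1)] For every $x$ of positive probability and all $j\neq i$,
\[
\E[\beta_j\mid x]\leq1
\qquad\text{and}\qquad
\E[\beta_j(U_j-U_i)\mid x]\geq\frac1{k^2c_{ji}}-2\zeta .
\]
\item[(P2)] For every $j$ and all weights $\alpha,\beta$ with $\E[\alpha\beta]\geq1/\Lambda$,
\[
\E\Bigl[\alpha\beta\sum_{i\neq j}g_{ji}\Bigr]\leq4\,\E[\alpha\beta].
\]
\end{itemize}
\end{definition}

\begin{lemma}[Opening message]\label{lem:open}
In every environment, Alice has a deterministic message of $O(\log^2(1/\zeta))$ bits after which the public posterior is prepared with probability at least $1/2$. The implied constant depends only on $k$ and $\Lambda$.
\end{lemma}

\begin{proof}
Alice builds the message in rounds, with no input from Bob. Her reports do not change the law of $Y$ given $X$, so the expectations $\E[\,\cdot\mid x]$ are the same throughout.

Let $R$ be the set of her signals consistent with the reports so far. For each $j$ we keep a public list $W_j$ of pairs $(\beta,w)$, with $\beta:\Y\to[0,\Lambda]$ and $w\in[0,1]^k$, such that
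\begin{equation}\label{eq:list}
\E[\beta\mid x]\leq1
\quad\text{and}\quad
\bigl|\E[\beta U_i\mid x]-w_i\bigr|\leq\zeta/2
\qquad\text{for all }x\in R\text{ and all }i.
\end{equation}
Initially $W_j=\{(0,0)\}$. Define
\[
K_j=\Bigl\{(\lambda_i)_{i\neq j}\in\mathbb R_+^{k-1}:\ \sum_{i\neq j}\lambda_i(w_j-w_i+\zeta)\leq1\ \text{ for all }(\beta,w)\in W_j\Bigr\}.
\]
This convex body contains the simplex $\{\lambda\geq0:\sum_i\lambda_i\leq1/2\}$ and lies in the simplex $\{\lambda\geq0:\sum_i\lambda_i\leq1/\zeta\}$. Let $(c_{ji})_{i\neq j}$ be its centroid, so that $c_{ji}>0$ and $\sum_ic_{ji}\leq1/\zeta$. For $\beta:\Y\to[0,\Lambda]$, say that $(j,\beta)$ \emph{flags} $x$ if
\[
\E[\beta\mid x]\leq1
\qquad\text{and}\qquad
\sum_{i\neq j}c_{ji}\,\E[\beta(U_j-U_i)\mid x]>1 .
\]

\medskip\noindent\emph{Step 1: One round.}
Set $\rho=\zeta/\Lambda^2$, $M=\lceil3k^2\ln(2/\zeta)\rceil+1$ and $s^*=\lceil\rho^{-1}\ln(2M)\rceil$. Start from $R_0=R$. While $s<s^*$ and $R_s$ is nonempty, look for a pair $(j,\beta)$ whose set $F_s$ of flagged signals in $R_s$ satisfies $P(F_s\mid R_s)\geq\rho$. If there is one, select it by a fixed rule and put $R_{s+1}=R_s\setminus F_s$. If there is none, stop. This sequence depends only on public information. Alice's report falls into one of three cases.
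\begin{itemize}
\item If $X\in F_s$, she reports $s$ and the vector $w$ obtained by rounding $(\E[\beta U_i\mid X])_i$ to accuracy $\zeta/2$. Here $(j,\beta)$ is the pair selected at step $s$. The pair $(\beta,w)$ joins $W_j$, and a new round begins. Condition \eqref{eq:list} is preserved.
\item If the sequence stopped at some $s<s^*$ and $X\in R_s$, she reports ``ready'' and the message ends.
\item If $X\in R_{s^*}$, she reports ``fail'' and the message ends.
\end{itemize}
The last case has conditional probability at most $(1-\rho)^{s^*}\leq1/(2M)$. Each report takes $O(\log(1/\zeta))$ bits.

\medskip\noindent\emph{Step 2: There are at most $M$ rounds.}
A new pair satisfies $w_j-w_i+\zeta\geq\E[\beta(U_j-U_i)\mid X]$ for every $i\neq j$. Since $X$ was flagged, the centroid of $K_j$ violates the new constraint. By (F1), the volume of $K_j$ is multiplied by at most $1-1/e$. The two simplices have volume ratio $(2/\zeta)^{k-1}$, so this happens at most $3k\ln(2/\zeta)$ times for each $j$. The message therefore has the stated length, and it ends with ``ready'' with probability at least $1/2$.

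For the rest of the proof, $P$ is the posterior after such a message.

\medskip\noindent\emph{Step 3: (P1) holds.}
Put $z_i=1/(k^2c_{ji})$. We claim that some convex combination $(\bar\beta,\bar w)$ of $W_j$ has $\bar w_j-\bar w_i+\zeta\geq z_i$ for all $i\neq j$. If not, the minimax theorem gives a probability vector $\lambda$ with
\[
t:=\max_{(\beta,w)\in W_j}\sum_{i\neq j}\lambda_i(w_j-w_i+\zeta)<\sum_{i\neq j}\lambda_iz_i .
\]
The pair $(0,0)$ shows that $t\geq\zeta>0$, so $\lambda/t\in K_j$. By (F2), $\lambda_i/t\leq kc_{ji}$. Then $\sum_i\lambda_iz_i\leq t(k-1)/k<t$, a contradiction. By \eqref{eq:list}, the function $\beta_j=\bar\beta$ satisfies (P1).

\medskip\noindent\emph{Step 4: (P2) holds.}
Fix $j$ and weights $\alpha,\beta$, and put $g=\sum_{i\neq j}g_{ji}$, so that $|g|\leq1/\zeta$. Call $x$ exceptional if $(j,2^u\beta)$ flags it for some $u\in\{0,\dots,\log_2\Lambda\}$. Because Alice reported ``ready,'' the exceptional signals have probability at most $\Lambda\rho=\zeta/\Lambda$.

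For any other $x$, take the largest $u$ in this range with $2^u\E[\beta\mid x]\leq1$. Then
\[
\E[\beta g\mid x]\leq2^{-u}\leq2\,\E[\beta\mid x]+1/\Lambda .
\]
Multiplying by $\alpha(x)$ and averaging gives $\E[\alpha\beta g]\leq2\E[\alpha\beta]+2/\Lambda$, which implies (P2).
\end{proof}

\subsection{Settled and extreme comparisons}\label{app:dich}

A \emph{block} is a set $A\times B$ of positive probability. Its \emph{law} is $P(\,\cdot\mid A\times B)$.

\begin{definition}[Balanced blocks and settled functions]
A block $A\times B$ is \emph{balanced} if $P(B\mid x)\leq8P(B\mid A)$ for every $x\in A$. A function $g$ is \emph{$\eta$-settled} on a block with law $Q$ if one of the following holds.
\begin{itemize}
\item[(S$+$)] $\E_Q[\alpha\beta g]\geq-\eta$ for all weights $\alpha,\beta$.
\item[(S$-$)] $\E_Q[\alpha\beta g]<0$ for all weights $\alpha,\beta$ with $\E_Q[\alpha\beta]\geq\eta$.
\end{itemize}
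\end{definition}

An $\eta$-settled function remains $(\eta/m)$-settled on any sub-block of $Q$-probability at least $m$. To see this, multiply $\alpha$ and $\beta$ by the indicators of the two sides of the sub-block.

\begin{lemma}[Dichotomy]\label{lem:dich}
For every $N\geq1$ and $\eta\in(0,1]$ there is $m=m(N,\eta)\in(0,1]$ with the following property. Take any prior, any balanced block $A\times B$ with law $Q$, and any list of at most $N$ real functions $g_p$ on $\X\times\Y$. At least one of the following holds.
\begin{itemize}
\item[(i)] Some $g_p$ is $\eta$-settled on a balanced sub-block of $Q$-probability at least $m$.
\item[(ii)] There are a weight $a$ vanishing outside $A$ and a set $B^*\subseteq B$ such that $\E_Q[a\one_{B^*}]\geq m$ and
\[
\bigl|\E_Q[ag_p\mid y]\bigr|\geq5\,\E_Q[a\mid y]>0\qquad\text{for all }y\in B^*\text{ and all }p.
\]
\end{itemize}
\end{lemma}

\begin{proof}
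Remove from $B$ the signals of $Q$-probability zero. For an empty list, take $a=\one_A$ and $B^*=B$. Otherwise repeat functions so that there are exactly $N$. Set
\[
\gamma=\eta^2/32,\qquad\sigma=\gamma/300,\qquad\Gamma=\bigl(160N(N+1)\bigr)^2 .
\]
Define $L_0=4$ and $L_{t+1}=L_t+8+\log_2L_t$. Induction gives $L_t\leq16(t+1)^2$. Substituting this in the recursion gives $L_t=O(t\log t)$, so $\sum_t1/L_t=\infty$. We can therefore divide some initial segment $\{0,\dots,n-1\}$ into intervals $I_1,\dots,I_N$ with
\begin{equation}\label{eq:schedule}
\sum_{t\in I_p}\frac{\sigma^2}{80L_t}\geq\Gamma\qquad\text{for each }p.
\end{equation}
The number $n$ depends only on $N$ and $\eta$.

We construct sets $B=B_0\supseteq B_1\supseteq\cdots$ and update functions $\psi_p:\X\to\mathbb R$, which start at zero. The \emph{energy} of $p$ at $y$ is
\[
H_p(y)=\E_Q[2\psi_pg_p-\psi_p^2\mid y].
\]
Steps 1--3 describe the construction at a time $t\in I_p$.

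\medskip\noindent\emph{Step 1: Select a slice.}
Let $\ell_t=\lceil\log_2(16/Q(B_t))\rceil$. The signals $x\in A$ with $P(B_t\mid x)>P(B_t\mid A)/2$ carry at least half the probability of $A\times B_t$. By balance, every $x\in A$ satisfies
\[
P(B_t\mid x)\leq8P(B\mid A)=\frac{16}{Q(B_t)}\cdot\frac{P(B_t\mid A)}2 .
\]
The range between these two bounds is covered by $\ell_t$ intervals of the form $(s/2,s]$. Hence some slice $S=\{x\in A:s/2<P(B_t\mid x)\leq s\}$ has
\[
\mu:=Q(S\mid B_t)\geq\frac1{2\ell_t}.
\]
Let $Q'$ be the law of $S\times B_t$. Every sub-block $A'\times B'$ of $S\times B_t$ with $Q'$-probability at least $1/4$ is balanced. Indeed, $P(B'\mid x)\leq s$ on $A'$, while
\[
P(B'\mid A')\geq\frac{P(S\times B_t)}{4P(S)}\geq\frac s8 .
\]
Now apply Lemma~\ref{lem:typical} to $Q'$, $h=g_p-\psi_p$ and $\gamma$.

\medskip\noindent\emph{Step 2: In the first case, stop.}
Suppose Lemma~\ref{lem:typical}(i) gives a set $B'$, which we may take inside $B_t$. Let $A'$ be one of $S\cap\{\psi_p\geq-\eta/2\}$ and $S\cap\{\psi_p<-\eta/2\}$, chosen so that $Q'(A'\times B')\geq1/4$. This block is balanced, and its law $Q''$ satisfies
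\[
\bigl|\E_{Q''}[\alpha\beta(g_p-\psi_p)]\bigr|\leq8\gamma=\eta^2/4\qquad\text{for all weights }\alpha,\beta.
\]
For the first choice of $A'$, we get $\E_{Q''}[\alpha\beta g_p]\geq-\eta/2-\eta^2/4\geq-\eta$. For the second, $\E_{Q''}[\alpha\beta]\geq\eta$ implies $\E_{Q''}[\alpha\beta g_p]\leq-\eta^2/4<0$. Thus $g_p$ is $\eta$-settled on a balanced block of $Q$-probability at least $Q(B_t)/(8\ell_t)$, and we stop.

\medskip\noindent\emph{Step 3: In the second case, raise the energy.}
Otherwise Lemma~\ref{lem:typical}(ii) gives $\alpha$. Put
\[
B_{t+1}=\bigl\{y\in B_t:\ Q(S\mid y)\geq\mu/40\ \text{ and }\ \E_{Q'}[\alpha h\mid y]\geq\sigma\bigr\}.
\]
The first condition fails with $Q'$-probability at most $1/40$, so $Q'(B_{t+1})\geq1/40$. Consequently,
\begin{equation}\label{eq:mass}
Q(B_{t+1})\geq Q(S\times B_{t+1})\geq\frac{\mu\,Q(B_t)}{40}\geq\frac{Q(B_t)}{80\ell_t}.
\end{equation}
Replace $\psi_p$ by $\psi_p+\sigma\alpha\one_S$. At each $y\in B_{t+1}$, the energy $H_p(y)$ rises by
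\begin{equation}\label{eq:gain}
Q(S\mid y)\,\E_{Q'}[2\sigma\alpha h-\sigma^2\alpha^2\mid y]\geq\sigma^2Q(S\mid y)\geq\frac{\sigma^2}{80\ell_t}.
\end{equation}

By \eqref{eq:mass}, $\ell_{t+1}\leq\ell_t+8+\log_2\ell_t$. Hence $\ell_t\leq L_t$ and $Q(B_t)\geq2^{-L_t}$ throughout. If the construction ever stops in Step~2, then (i) holds for any $m\leq2^{-L_n}/(8L_n)$.

\medskip\noindent\emph{Step 4: High energy gives extreme beliefs.}
Suppose the construction reaches time $n$. By \eqref{eq:schedule} and \eqref{eq:gain}, $H_p\geq\Gamma$ on $B_n$ for every $p$. Also $|\psi_p|\leq n$. By the pigeonhole principle, there are powers of two $s_1,\dots,s_N$ and a set $B^\circ\subseteq B_n$ such that
\[
s_p/2<\Gamma+\E_Q[\psi_p^2\mid y]\leq s_p\qquad\text{for all }y\in B^\circ\text{ and all }p,
\]
with $Q(B^\circ)\geq2^{-L_n}\bigl(2+\log_2(\Gamma+n^2)\bigr)^{-N}$. On $B^\circ$ we then have
\begin{equation}\label{eq:efficient}
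\E_Q[\psi_pg_p\mid y]\geq s_p/4
\qquad\text{and}\qquad
\E_Q[|\psi_p|\mid y]\leq\sqrt{s_p}.
\end{equation}
Let $\psi_p^+$ and $\psi_p^-$ be the positive and negative parts of $\psi_p$. Draw independent $\xi_p^+,\xi_p^-$ uniformly from $[0,1]$, and define
\[
\tilde a=\one_A\Bigl(1+\sum_{p=1}^N\frac{\xi_p^+\psi_p^++\xi_p^-\psi_p^-}{\sqrt{s_p}}\Bigr).
\]
By \eqref{eq:efficient}, $1\leq\E_Q[\tilde a\mid y]\leq N+1$ on $B^\circ$.

Fix $y\in B^\circ$ and $p$. The quantity $\E_Q[\tilde ag_p\mid y]$ is affine in the $\xi$'s. By \eqref{eq:efficient}, the coefficient of $\xi_p^+$ or of $\xi_p^-$ has absolute value at least $\sqrt{s_p}/8\geq\sqrt\Gamma/8$. Conditioning on the other variables gives
\[
\Pr_\xi\Bigl(\bigl|\E_Q[\tilde ag_p\mid y]\bigr|<5(N+1)\Bigr)\leq\frac{80(N+1)}{\sqrt\Gamma}=\frac1{2N}.
\]
So for some $\xi$, the set $B^*$ of $y\in B^\circ$ that avoid all $N$ of these events has $Q(B^*)\geq Q(B^\circ)/2$. The function $a=\tilde a/(1+Nn)$ is a weight, and (ii) holds for any $m\leq Q(B^\circ)/(2+2Nn)$. In both cases $m$ can be chosen to depend only on $N$ and $\eta$.
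\end{proof}

\subsection{An event on which the agents agree}\label{app:event}

We now fix the parameters. Let $N=k(k-1)$ and $\eta_{-1}=1$. For $r=0,\dots,N$, define
\[
m_r=m(N,\eta_{r-1}),
\qquad
\eta_r=\min\Bigl\{m_r\eta_{r-1},\ \Bigl(\frac{\delta m_r}{260k^3}\Bigr)^2\Bigr\}.
\]
Let $\Lambda$ be the least power of two with $\Lambda\geq k/(m_0m_1\cdots m_N)$. All of these numbers depend only on $k$ and $\delta$. Finally, set $\zeta=\eps\delta/(64k^2)$.

\begin{lemma}[Agreement event]\label{lem:event}
If $P$ is prepared, there are an action $j$ and weights $a,b$ with $\E[ab]\geq1/(2\Lambda^2)$ such that the following holds. Under the posterior proportional to $Pab$, conclusions (i)--(iii) of Theorem~\ref{thm:main} hold for $J=j$ with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: Every comparison is settled or extreme.}
Say that we are at \emph{stage $r$} if we have a balanced block of probability at least $m_{r+1}\cdots m_N$ and a list of $r$ ordered pairs $(j,i)$, such that every unlisted $g_{ji}$ is $\eta_r$-settled on the block. We begin at stage $N$, with the whole space and all pairs listed.

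At stage $r$, apply Lemma~\ref{lem:dich} to the listed functions with parameter $\eta_{r-1}$. In case (i), pass to the sub-block and remove the newly settled pair from the list. The previously settled functions are $(\eta_r/m_r)$-settled there, and $\eta_r/m_r\leq\eta_{r-1}$. So we are at stage $r-1$. Case (i) is impossible when the list is empty. Hence case (ii) occurs at some stage $r$.

Let $A\times B$ be the block at that stage and $Q$ its law. Let $a$ and $B^*$ be given by case (ii), and write $\eta=\eta_r$.

\medskip\noindent\emph{Step 2: Choose the action.}
For $y\in B^*$, Bob's expected utilities under the weight $a$ are
\[
v_i(y)=\E[aU_i\mid y]/\E[a\mid y].
\]
Since $a$ vanishes outside $A$, these ratios are the same under $P$ and $Q$. By the pigeonhole principle, there are an action $j$ and a set $D\subseteq B^*$ such that $j$ maximizes $v_i(y)$ for all $y\in D$ and
\begin{equation}\label{eq:main}
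\E_Q[a\one_D]\geq\frac{m_r}k,
\qquad\text{so that}\qquad
\E[a\one_D]\geq\frac{m_r}kP(A\times B)\geq\frac1\Lambda .
\end{equation}
By (P2),
\begin{equation}\label{eq:cap}
\E\Bigl[a\one_D\sum_{i\neq j}c_{ji}(v_j-v_i)\Bigr]\leq4\,\E[a\one_D].
\end{equation}
Every term in this sum is nonnegative on $D$. If some pair $(j,i)$ were listed, its term would be at least $5$ throughout $D$, contradicting \eqref{eq:cap}. So $g_{ji}$ is $\eta$-settled for every $i\neq j$. Moreover, $\E_Q[a\one_Dg_{ji}]\geq0$ and $\E_Q[a\one_D]\geq\eta$, which rules out (S$-$). Thus each of these functions satisfies (S$+$).

\medskip\noindent\emph{Step 3: Add the decoys.}
Define
\[
\omega=32k^2\sqrt\eta\,P(B\mid A),\qquad
\tilde b=\one_D+\omega\beta_j,\qquad
b=\frac{\tilde b}{2\Lambda}.
\]
Since $0<\omega\leq1$, the function $b$ is a weight. By \eqref{eq:main}, $\E[ab]\geq1/(2\Lambda^2)$.

For $i\neq j$, let $Z_i$ be the set of $x$ with $Q(x)>0$ and $\E_Q[\one_Dg_{ji}\mid x]<-\sqrt\eta$. Applying (S$+$) to $\one_{Z_i}$ and $\one_D$ gives $Q(Z_i)\leq\sqrt\eta$. Call $x\in A$ \emph{good} if $P(D\mid x)\geq\omega$ and $x$ lies in no $Z_i$. For good $x$, balance gives
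\[
\E[\one_D(U_j-U_i)\mid x]
=\frac{P(B\mid x)}{c_{ji}}\,\E_Q[\one_Dg_{ji}\mid x]
\geq-\frac{8\sqrt\eta\,P(B\mid A)}{c_{ji}}
=-\frac{\omega}{4k^2c_{ji}} .
\]
Adding the contribution of the decoys from (P1), we obtain
\begin{equation}\label{eq:alice}
\E[\tilde b(U_j-U_i)\mid x]\geq\omega\Bigl(\frac3{4k^2c_{ji}}-2\zeta\Bigr)\qquad\text{for all }i\neq j.
\end{equation}

\medskip\noindent\emph{Step 4: Good signals agree.}
Call $y$ \emph{good} if $y\in D$ and $\sum_{i\neq j}c_{ji}(v_j(y)-v_i(y))\leq16/\delta$. Suppose $x$ and $y$ are both good, and compute beliefs by \eqref{eq:beliefs}.

Conclusion (i) holds because $y\in D$.

For (ii), note that $\E[\tilde b\mid x]\geq\omega$. By \eqref{eq:alice}, action $j$ is $2\zeta$-optimal for Alice, and $2\zeta\leq\eps$.

For (iii), suppose that $i\neq j$ is optimal for Alice. Then the left side of \eqref{eq:alice} is at most zero, which forces $1/c_{ji}\leq4k^2\zeta$. Hence
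\[
v_j(y)-v_i(y)\leq\frac{16}{\delta c_{ji}}\leq\frac{64k^2\zeta}\delta=\eps .
\]

\medskip\noindent\emph{Step 5: Most signals are good.}
The posterior is proportional to the sum of the measures $Pa\one_D$ and $\omega Pa\beta_j$. Its unnormalized mass is at least $\E[a\one_D]$. Every pair that is not good is counted in the following list.
\begin{itemize}
\item The whole second measure has mass at most $\omega P(A)$, by (P1).
\item Under the first measure, the pairs with $P(D\mid x)<\omega$ have mass at most $\omega P(A)$.
\item Under the first measure, the pairs with $x\in\bigcup_iZ_i$ have mass at most $k\sqrt\eta\,P(A\times B)$.
\item Under the first measure, the pairs with $y$ not good have mass at most $(\delta/4)\E[a\one_D]$, by \eqref{eq:cap} and Markov's inequality.
\end{itemize}
Since $\omega P(A)=32k^2\sqrt\eta\,P(A\times B)$, the first three bounds sum to at most
\[
65k^2\sqrt\eta\,P(A\times B)\leq\frac{\delta m_r}{4k}P(A\times B)\leq\frac\delta4\,\E[a\one_D].
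\]
So both signals are good with posterior probability at least $1-\delta/2$.
\end{proof}

\subsection{The protocol}\label{app:repeat}

An \emph{attempt} treats the current public posterior as the prior and has two messages.
\begin{enumerate}
\item Alice sends the message of Lemma~\ref{lem:open}. If the resulting posterior is prepared, both agents obtain $(j,a,b)$ from Lemma~\ref{lem:event} by a fixed rule, and Alice appends a bit equal to $1$ with probability $a(X)$. Otherwise the attempt ends.
\item Bob replies with a bit equal to $1$ with probability $b(Y)$.
\end{enumerate}
The two bits use fresh private coins. If both equal $1$, the attempt \emph{succeeds}, and the protocol stops with $J=j$. Otherwise a new attempt begins. After $\lceil4\Lambda^2\ln(2/\delta)\rceil$ unsuccessful attempts, the protocol stops with an arbitrary $J$.

Whatever the history, an attempt succeeds with probability at least $1/(4\Lambda^2)$. So all attempts fail with probability at most $\delta/2$. After a success, the public posterior is the one in Lemma~\ref{lem:event}, and (i)--(iii) fail with conditional probability at most $\delta/2$. The total failure probability is at most $\delta$.

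The number of attempts depends only on $k$ and $\delta$. In each attempt Bob sends at most one bit, and Alice sends $O(\log^2(1/\zeta))=O(\log^2(1/\eps))$ bits, with constants depending only on $k$ and $\delta$. This proves Theorem~\ref{thm:main}.\qed

\section{Proofs of remaining results}\label{app:rest}

\subsection{Proof of Proposition~\ref{prop:slow}}

Let $\theta$ be uniform on $\{1,\dots,2n\}$, with $X=\lfloor\theta/2\rfloor$ and $Y=\lceil\theta/2\rceil$. Choose utilities with
\[
U_1-U_2=(-1)^\theta\,\frac{2n+1-\theta}{2n}.
\]
This difference has mean $1/(4n)$ on each of Alice's two-state cells and mean $-1/(4n)$ on each of Bob's. It is positive on Alice's cell $\{2n\}$.

Suppose that after $t\leq n-2$ messages the publicly possible states are $t+1,\dots,2n$, as is true for $t=0$. In state $t+1$, the next speaker knows the state and announces a different action from the one announced in every other possible state. So if $\theta>t+1$, the next message removes exactly the state $t+1$.

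It follows that when $n\leq\theta\leq2n-1$, both agents keep their two-state cells through the first $n-2$ messages. Alice then prefers action $1$ by $1/(4n)>\eps$, and Bob prefers action $2$ by the same amount. This event has probability $1/2$.\qed

\subsection{Proof of Corollary~\ref{cor:signs}}

Take the actions to be the vectors $s\in\{-1,1\}^r$, with $U_s=\frac12+\frac1{2r}\sum_ls_lf_l$. Reversing the $l$th sign lowers utility by $s_lf_l/r$. Apply Theorem~\ref{thm:main} with $k=2^r$ and accuracy $\eps/r$, and let $s=J$. Conclusions (i) and (ii) give the two inequalities.\qed

\end{document}
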